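# A short proof of the Deprez–Vaes classification of commensurable II₁ factors and their bimodules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deprez and Vaes determined all II₁ factors commensurable with certain group measure space factors, and all finite index bimodules between them. We give a short proof of their theorem in full generality. A finite index bimodule yields a subset of $X\times X$. Cocycle superrigidity partitions this set into graphs over the first coordinate, and also into graphs over the second. Weak mixing forces the two partitions to coincide. This leads to a single "elementary" vector in the bimodule, and both parts of the theorem follow from the existence of such vectors.

## 1. Introduction

Let $\Gamma\curvearrowright(X,\mu)$ be a free, weakly mixing, measure preserving action of a countable group on a non-atomic standard probability space. Put $A=L^\infty(X)$ and $M=A\rtimes\Gamma$. A bimodule between tracial von Neumann algebras has *finite index* if its left and right dimensions are finite. Two II₁ factors are *commensurable* if there is a nonzero finite index bimodule between them.

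We assume throughout the two hypotheses of [DV, Condition 1.1].

**(B)** Every nonzero finite index $M$-$M$-bimodule contains a nonzero finite index $A$-$A$-subbimodule.

**(S)** For every finite index subgroup $\Gamma_1<\Gamma$, every 1-cocycle $c$ for $\Gamma_1\curvearrowright X$ with values in a countable or compact second countable group has the form $c(g,x)=b(gx)\delta(g)b(x)^{-1}$, with $b$ measurable and $\delta$ a homomorphism.

Two subgroups of $\operatorname{Aut}(X,\mu)$ are *commensurate* if their intersection has finite index in both. Let $\mathcal G$ be the commensurator of $\Gamma$ in $\operatorname{Aut}(X,\mu)$. It contains every subgroup commensurate with $\Gamma$.

For a normalized 2-cocycle $\Omega\in Z^2(G,\mathbb T)$, an *$\Omega$-representation* is a map $\pi$ from $G$ to the unitary group of a nonzero Hilbert space with $\pi(g)\pi(g')=\Omega(g,g')\pi(gg')$. Call $(G,\Omega)$ *admissible* if $G<\operatorname{Aut}(X,\mu)$ is commensurate with $\Gamma$ and has a finite-dimensional $\Omega$-representation. The algebra $A\rtimes_\Omega G$ is generated by $A$ and unitaries $u_g$ with
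$$au_g=u_g(a\circ g),\qquad u_gu_{g'}=\Omega(g,g')u_{gg'},\qquad \tau(au_g)=\delta_{g,e}\int a\,d\mu .$$

Let $(G,\Omega)$ and $(H,\omega)$ be admissible, and put $P=A\rtimes_\Omega G$ and $Q=A\rtimes_\omega H$. For $\gamma\in\mathcal G$ write $g^\gamma=\gamma^{-1}g\gamma$ and
$$G_\gamma=G\cap\gamma H\gamma^{-1},\quad H_\gamma=H\cap\gamma^{-1}G\gamma,\quad P_\gamma=A\rtimes_\Omega G_\gamma,\quad Q_\gamma=A\rtimes_\omega H_\gamma .$$
On $G_\gamma$ define $\Omega_\gamma(g,k)=\Omega(g,k)\overline{\omega(g^\gamma,k^\gamma)}$. Given an $\Omega_\gamma$-representation $\pi$ of $G_\gamma$ on a finite-dimensional space $K$, let $\mathcal K(\gamma,\pi)$ be the $P_\gamma$-$Q_\gamma$-bimodule $L^2(Q_\gamma)\otimes K$ on which $au_g$ acts from the left as $(a\circ\gamma)u_{g^\gamma}\otimes\pi(g)$.

**Theorem** (Deprez–Vaes [DV, Theorem 1.2]).

1. *Up to stable isomorphism, the II₁ factors commensurable with $M$ are exactly the factors $A\rtimes_\Omega G$ with $(G,\Omega)$ admissible.*
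2. *With $P,Q$ as above, every irreducible finite index $P$-$Q$-bimodule is unitarily equivalent to*
$$L^2(P)\otimes_{P_\gamma}\mathcal K(\gamma,\pi)\otimes_{Q_\gamma}L^2(Q)$$
*for some $\gamma\in\mathcal G$ and some irreducible finite-dimensional $\Omega_\gamma$-representation $\pi$ of $G_\gamma$.*

### Previous work

Part (2) builds on Vaes's description of Cartan preserving bimodules [V, Theorem 6.4]. The only proof of the whole theorem that I know is the one in [DV]. It first extends (S) to commensurate groups using [P, Proposition 3.6], and then proves (2) in five stages:

- It conjugates one Cartan subalgebra into an amplification of the other, using [V, Lemma 6.5].
- It analyses the resulting type I relative commutant [DV, Lemma 2.1].
- It shows that a certain finite-to-one map of $X$ is the quotient by a finite group [DV, Lemma 2.2], following [PV].
- It shows that a nontrivial such quotient contradicts cocycle superrigidity [DV, Lemma 2.3].
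- It removes a remaining twisted scalar cocycle [DV, Lemma 2.4].

Part (1) then requires a further analysis of an intermediate subfactor, which uses Lemmas 2.1 and 2.4 again. In all there are seven separate cocycle untwisting arguments.

More recently, Donvil and Vaes [DoV, Proposition 6.5] treated the analogue of (1) for certain twisted group factors, by multiplying finite-dimensional homogeneous spaces and cutting by a minimal projection. The preprint [O] adapts their method to a grading by virtual automorphisms. Both papers need a classification of bimodules as input.

### What is new

The contribution of this note is the proof. It neither uses nor reproves the five lemmas above, and it does not extend (S) to commensurate groups. There are two simplifications.

First, **we untwist from both sides and compare** (Steps 2 and 3 in Section 3). Untwisting from one side is Popa's route from cocycle superrigidity to orbit equivalence superrigidity [P]. It produces only a finite-to-one map, which is why [DV] must construct and then exclude finite quotients. Comparing the two sides gives an automorphism of $X$ directly. We work with a measure equivalence coupling (see [F]) read off from the spectral measure of the bimodule, so no Cartan subalgebras have to be conjugated.

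Second, **both parts reduce to the existence of one vector** (Proposition 3). This existence statement transfers easily across finite index subgroups and admissible twists, so it has to be proved only for $P=Q=M$. Two untwisting arguments remain: one with target $\Gamma\wr S_n$, applied on each side, and one with target $U(d)$.

The spaces of elementary vectors are the fibres that appear in [DV, Section 4] as a consequence of the theorem. Here we define them intrinsically at the outset. Part (2) then becomes an imprimitivity argument in the style of Mackey. For part (1) we use the minimal projection idea of [DoV, O], with a complete proof.

### Background

We use the spectral theorem, disintegration of measures, and the basic properties of von Neumann dimension and Connes tensor products. In particular, let $\mathcal K$ be a bimodule over the subalgebras $P_0\subset P$ and $Q_0\subset Q$ given by finite index subgroups $G_0<G$ and $H_0<H$. Then
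$$L^2(P)\otimes_{P_0}\mathcal K\otimes_{Q_0}L^2(Q)=\bigoplus_{s\in G/G_0,\ t\in H_0\backslash H}u_s\otimes\mathcal K\otimes u_t \tag{1.1}$$
is an orthogonal sum of copies of $\mathcal K$, indexed by coset representatives. We also quote two classical results.

- A finite index subfactor has finite-dimensional relative commutant [J].
- A Borel subset of $X\times X$ with countable vertical sections is a countable union of graphs of partially defined Borel maps (Lusin–Novikov, [K, Theorem 18.10]).

## 2. Elementary vectors

Relations between measurable sets are understood modulo null sets.

**Lemma 1.** *Let $G<\operatorname{Aut}(X,\mu)$ be commensurate with $\Gamma$.*

*(a) If the $G$-translates of $f\in L^1(X)$ span a finite-dimensional space, then $f$ is constant.*

*(b) If $F\subset X$ is non-null and each $gF$, $g\in G$, is equal to or disjoint from $F$, then $F=X$.*

*(c) Every $\gamma\in\mathcal G\setminus\{e\}$ has a null set of fixed points.*

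*Proof.* (a) The $\Gamma$-translates of $f$ also span a finite-dimensional space. By weak mixing there are $g_n\in\Gamma$ with $\mu(g_nU\cap V)\to\mu(U)\mu(V)$ for all $U,V$. So $f\circ g_n^{-1}\to\int f$ weakly in $L^1$, and hence in norm by finite dimensionality. Since $\|f\circ g_n^{-1}-\int f\|_1=\|f-\int f\|_1$, the function $f$ is constant.

(b) Distinct translates of $F$ are disjoint and have equal measure, so there are finitely many of them. Apply (a) to $1_F$.

(c) Let $F$ be the fixed point set of $\gamma$, and let $g\in\Gamma\cap\gamma\Gamma\gamma^{-1}$. The elements $g$ and $g^\gamma$ of $\Gamma$ agree on $F\cap g^{-1}F$. If this set is non-null, freeness gives $g=g^\gamma$, and hence $gF=F$. By (b), $F$ is null or $F=X$. ∎

Part (c) is due to Vaes [V, Lemma 6.11]. By the lemma, every group commensurate with $\Gamma$ acts freely and weakly mixingly. So all the crossed products above are II₁ factors.

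Let $\mathcal H$ be a $P$-$Q$-bimodule and $\gamma\in\mathcal G$. Say that $\xi\in\mathcal H$ has *degree* $\gamma$ if
$$a\xi=\xi\,(a\circ\gamma)\qquad\text{for all }a\in A .$$
In that case $au_g\xi u_h$ has degree $g\gamma h$. So the unitaries
$$T^\gamma_g\xi=u_g\,\xi\,u_{g^\gamma}^*\qquad(g\in G_\gamma)$$
preserve the space of vectors of degree $\gamma$. They satisfy $T^\gamma_gT^\gamma_k=\Omega_\gamma(g,k)T^\gamma_{gk}$.

**Definition.** A vector $\xi$ of degree $\gamma$ is *elementary* if the vectors $T_g^\gamma\xi$, $g\in G_\gamma$, span a finite-dimensional space. We write $K_\gamma$ for the vector space of elementary vectors of degree $\gamma$.

It suffices to check this condition for $g$ in a finite index subgroup of $G_\gamma$.

**Lemma 2.** *(a) Vectors of distinct degrees are orthogonal.*

*(b) For $\xi,\eta\in K_\gamma$ and $y\in Q$ we have $\langle\xi y,\eta\rangle=\tau(y)\langle\xi,\eta\rangle$.*

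*Proof.* (a) Let $\xi,\eta$ have degrees $\gamma\ne\gamma'$. By Lemma 1(c), $X$ has a countable partition into sets $V$ with $\gamma V\cap\gamma'V=\emptyset$. For each of them, $\langle\xi1_V,\eta1_V\rangle=\langle1_{\gamma V}\xi,1_{\gamma'V}\eta\rangle=0$. Now sum over $V$.

(b) Define $f_{\xi,\eta}\in L^1(X)$ by $\langle a\xi,\eta\rangle=\int af_{\xi,\eta}\,d\mu$. It is sesquilinear in $(\xi,\eta)$, and
$$f_{\xi,\eta}\circ g^{-1}=f_{T^\gamma_g\xi,\,T^\gamma_g\eta}\qquad(g\in G_\gamma).$$
By Lemma 1(a), $f_{\xi,\eta}$ is constant. Since $\xi a=(a\circ\gamma^{-1})\xi$, this proves the formula for $y\in A$. For $y\in Au_h$ with $h\neq e$, both sides vanish by (a). The general case follows by normality. ∎

## 3. Existence of an elementary vector

**Proposition 3.** *Every nonzero finite index $P$-$Q$-bimodule $\mathcal H$ contains a nonzero elementary vector.*

*Proof.* **Step 0. We may assume $P=Q=M$.**

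Put $\Lambda=\Gamma\cap G\cap H$ and $R=A\rtimes\Lambda$. Let $\rho$ be an $\Omega$-representation of $G$ on $\mathbb C^k$. Then
$$R\to M_k(\mathbb C)\otimes P,\qquad au_g\mapsto\overline{\rho(g)}\otimes au_g \tag{3.1}$$
is a trace preserving embedding. It has finite index, because the finitely many vectors $e_{ij}\otimes u_s$, $s\in G/\Lambda$, generate $L^2(M_k(\mathbb C)\otimes P)$ as a right $R$-module. Likewise $R$ embeds with finite index in some $M_l(\mathbb C)\otimes Q$.

The $k\times l$ matrices over $\mathcal H$ therefore form a finite index $R$-$R$-bimodule. Here $A$ acts entrywise. The operators $T_g^\gamma$ are those of $\mathcal H$ applied entrywise, followed by left and right multiplication by scalar unitary matrices. Hence the entries of an elementary vector are elementary, and it suffices to treat $R$-$R$-bimodules.

The action of $\Lambda$ is free and weakly mixing, satisfies (S), and has commensurator $\mathcal G$. It also satisfies (B). Indeed, let $\mathcal K$ be a nonzero finite index $R$-$R$-bimodule. By (B) for $\Gamma$, the bimodule $L^2(M)\otimes_R\mathcal K\otimes_RL^2(M)$ contains a nonzero finite index $A$-$A$-subbimodule $\mathcal L$. By (1.1), some $u_s^*\mathcal Lu_t^*$ has nonzero projection onto $1\otimes\mathcal K\otimes1$. The closure of this projection is a finite index $A$-$A$-subbimodule of $\mathcal K$.

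So we replace $\Gamma$ by $\Lambda$ and assume that $\mathcal H$ is an $M$-$M$-bimodule. We take the action on $X$ to be Borel and everywhere free.

**Step 1. An invariant set $Z\subset X\times X$.**

Let $E$ be the joint spectral measure on $X\times X$ of the two $A$-actions, so that $E(U\times V)\xi=1_U\xi1_V$. The group $L=\Gamma\times\Gamma$ acts on $X\times X$, and
$$u_g\,(E(W)\mathcal H)\,u_h^*=E((g,h)W)\mathcal H .$$
Let $d_1(W)$ and $d_2(W)$ be the left and right $A$-dimensions of $E(W)\mathcal H$. For a Borel set $W$ whose sections $W_x=\{y:(x,y)\in W\}$ and $W^y=\{x:(x,y)\in W\}$ are countable, put
$$m_1(W)=\int\#W_x\,d\mu(x),\qquad m_2(W)=\int\#W^y\,d\mu(y).$$
All four set functions are countably additive and $L$-invariant.

We claim that there are a constant $C$ and an $L$-invariant Borel set $Z$ with countable sections such that $m_1(Z)>0$ and
$$m_1\le d_1,\qquad m_2\le d_2,\qquad C^{-1}m_1\le m_2\le Cm_1\qquad\text{on }Z. \tag{3.2}$$

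By (B), choose $\xi\ne0$ in a finite index $A$-$A$-subbimodule, and let $\nu=\langle E(\cdot)\xi,\xi\rangle$. Then $\overline{\operatorname{span}}\,A\xi A\cong L^2(X\times X,\nu)$. The marginals of $\nu$ are absolutely continuous with respect to $\mu$, so we can write $\nu=\int\delta_x\otimes\nu_x\,d\mu(x)$ with finite measures $\nu_x$. The left dimension $\int\dim L^2(\nu_x)\,d\mu(x)$ is finite, so almost every $\nu_x$ has finite support. Thus $\nu$ is concentrated on the set where the Borel function $r_1(x,y)=\nu_x(\{y\})$ is positive, and there $d\nu=r_1\,dm_1$. Symmetrically, $d\nu=r_2\,dm_2$.

For large $C$, the set
$$Z_0=\{r_1>0,\ r_2>0,\ C^{-1}\le r_1/r_2\le C\}$$
is not $\nu$-null, and its sections are countable. For $W\subset Z_0$, the bimodule $E(W)\mathcal H$ contains $L^2(W,\nu)$, whose left and right dimensions are $m_1(W)$ and $m_2(W)$. So (3.2) holds on $Z_0$. By invariance it holds on $Z=LZ_0$, which proves the claim.

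On $Z$, the measures $m_1$, $m_2$ and $E$ have the same null sets. This follows from (3.2) and the fact that an $m_1$-null set lies in some $U\times X$ with $\mu(U)=0$.

We also record that
$$d_2(W)\le\dim\mathcal H_M\quad\text{if the sets }(e,h)W,\ h\in\Gamma,\text{ are pairwise disjoint.} \tag{3.3}$$
Indeed, the spaces $(E(W)\mathcal H)u_h$ are then orthogonal. They span a copy of $E(W)\mathcal H\otimes_AL^2(M)$, whose right $M$-dimension is $d_2(W)$.

**Step 2. An invariant partition of $Z$ into graphs.**

Each section $Z_x$ is a union of $\Gamma$-orbits, and $Z_{gx}=Z_x$. Enumerate the sections by Lusin–Novikov and keep the first point of each orbit. The number of orbits is then an invariant Borel function of $x$, so it equals a constant $n\in\{1,2,\dots,\infty\}$ almost everywhere. We obtain Borel maps $f_i$, indexed by a set $I$ of size $n$, with
$$Z_x=\bigsqcup_{i\in I}\Gamma f_i(x)\qquad\text{for almost every }x.$$
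Applying (3.2) and (3.3) to the union $W$ of their graphs gives
$$n=m_1(W)\le Cd_2(W)\le C\dim\mathcal H_M<\infty .$$

Let $S$ be the left $\Gamma$-set $\Gamma\times I$. Its automorphism group is $\Gamma\wr S_n$, which is countable. The maps
$$\phi_x:S\to Z_x,\qquad \phi_x(h,i)=hf_i(x)$$
are isomorphisms of $\Gamma$-sets, so $c(g,x)=\phi_{gx}^{-1}\phi_x$ is a cocycle with values in $\operatorname{Aut}_\Gamma(S)$. Take $b$ and $\delta$ as in (S), and replace $\phi_x$ by $\phi_xb(x)$. Then $\phi_x=\phi_{gx}\delta(g)$ almost everywhere.

The graphs $Y_s=\{(x,\phi_x(s)):x\in X\}$, $s\in S$, now partition $Z$ and satisfy
$$(g,h)Y_s=Y_{h\delta(g)s}.$$
The stabilizer of $Y_s$ in $L$ has first coordinate projection $\{g:\delta(g)s\in\Gamma s\}$, a subgroup of index at most $n$ in $\Gamma$.

**Step 3. Comparing the two sides.**

Exchanging left and right gives a second $L$-invariant partition of $Z$. Its pieces are graphs over the second coordinate, and the second coordinate projections of their stabilizers have finite index in $\Gamma$.

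Choose a piece $Y$ of the first partition and a piece $Y'$ of the second with $Y\cap Y'$ non-null. Put $F=\operatorname{pr}_1(Y\cap Y')$. If $(g,h)$ stabilizes $Y$, then
$$gF=\operatorname{pr}_1\bigl(Y\cap(g,h)Y'\bigr).$$
The piece $(g,h)Y'$ is equal to or disjoint from $Y'$, and $\operatorname{pr}_1$ is injective on $Y$. So $gF$ is equal to or disjoint from $F$. Lemma 1(b) gives $F=X$, that is, $Y\subset Y'$. By symmetry, $Y=Y'$.

Being a graph over both coordinates, $Y=\{(\gamma y,y):y\in X\}$ for an invertible transformation $\gamma$ of $X$. It is nonsingular by (3.2). A pair $(g,h)$ stabilizes $Y$ exactly when $g\gamma=\gamma h$. Hence $\Gamma_1=\gamma\Gamma_2\gamma^{-1}$, where $\Gamma_1,\Gamma_2$ are the two projections of this stabilizer, both of finite index in $\Gamma$. The density $d\gamma_*\mu/d\mu$ is $\Gamma_1$-invariant and therefore equal to $1$. So $\gamma\in\mathcal G$.

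**Step 4. The elementary vector.**

The space $\mathcal L=E(Y)\mathcal H$ is nonzero and consists of vectors of degree $\gamma$. It is invariant under the unitary representation $T^\gamma$ of $\Gamma_1$. Its left and right $A$-dimensions agree because $\gamma$ preserves $\mu$, and they are finite by (3.3).

We have $T^\gamma_g(a\xi)=(a\circ g^{-1})T^\gamma_g\xi$. So the multiplicity function of the left $A$-module $\mathcal L$ is $\Gamma_1$-invariant, and $\mathcal L\cong L^2(X,\mathbb C^d)$ with $1\le d<\infty$. The same relation shows that
$$(T^\gamma_g\xi)(gx)=c'(g,x)\xi(x)$$
for a cocycle $c':\Gamma_1\times X\to U(d)$. By (S), $c'(g,x)=b'(gx)\delta'(g)b'(x)^{-1}$. For $v\in\mathbb C^d$, the vectors $\xi_v(x)=b'(x)v$ satisfy $T_g^\gamma\xi_v=\xi_{\delta'(g)v}$. So they are elementary. ∎

## 4. Proof of part (2)

Let $\mathcal H$ be an irreducible finite index $P$-$Q$-bimodule. By Proposition 3, some $K_\gamma$ is nonzero. Choose a nonzero $T^\gamma$-invariant subspace $K\subset K_\gamma$ of least dimension. Then $\pi=T^\gamma|_K$ is an irreducible finite-dimensional $\Omega_\gamma$-representation of $G_\gamma$.

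By Lemma 2(b), $y\otimes\xi\mapsto\xi y$ extends to an isometry $\mathcal K(\gamma,\pi)\to\mathcal H$. It is $P_\gamma$-$Q_\gamma$-bimodular, because
$$au_g\,\xi y=(\pi(g)\xi)\,(a\circ\gamma)u_{g^\gamma}\,y\qquad(g\in G_\gamma,\ \xi\in K,\ y\in Q_\gamma).$$
Its range $\mathcal K$ is spanned by vectors with degrees in $\gamma H_\gamma$.

Let $s$ and $t$ run through representatives of $G/G_\gamma$ and $H_\gamma\backslash H$. The sets $s\gamma H_\gamma t$ are pairwise disjoint. Indeed, an equality $s\gamma ht=s'\gamma h't'$ with $h,h'\in H_\gamma$ forces $s^{-1}s'\in G\cap\gamma H\gamma^{-1}$. So $s=s'$, and then $t=t'$.

By Lemma 2(a), the spaces $u_s\mathcal Ku_t$ are therefore pairwise orthogonal. In view of (1.1), multiplication defines an isometric $P$-$Q$-bimodule map
$$L^2(P)\otimes_{P_\gamma}\mathcal K\otimes_{Q_\gamma}L^2(Q)\to\mathcal H .$$
It is onto because $\mathcal H$ is irreducible. ∎

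## 5. Proof of part (1)

If $(G,\Omega)$ is admissible, then (3.1) embeds the finite index subfactor $A\rtimes(\Gamma\cap G)$ of $M$ with finite index in an amplification of $A\rtimes_\Omega G$. So $A\rtimes_\Omega G$ is commensurable with $M$.

Conversely, let $B$ be a II₁ factor admitting a nonzero finite index $M$-$B$-bimodule. The commutant $N$ of the right $B$-action is stably isomorphic to $B$ and contains $M$ with finite index. It suffices to show that a corner of $N$ has the required form.

Let $K_\gamma$ be the spaces of elementary vectors in the $M$-$M$-bimodule $L^2(N)$, and write $\Gamma_\gamma=\Gamma\cap\gamma\Gamma\gamma^{-1}$. Let $\gamma$ run through any set of representatives of $\mathcal G/\Gamma$. By Lemma 2, orthonormal vectors in these $K_\gamma$ generate mutually orthogonal copies of the right module $L^2(M)$. Hence
$$\sum_{\gamma\in\mathcal G/\Gamma}\dim K_\gamma\le[N:M]<\infty. \tag{5.1}$$

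**Elementary vectors are bounded.** Let $(\xi_i)$ be an orthonormal basis of $K_\gamma$, and put $z=\sum_i\xi_i\xi_i^*\in L^1(N)$. This positive operator commutes with $A$, since the $\xi_i$ have degree $\gamma$. It commutes with $u_g$ for $g\in\Gamma_\gamma$, since $(T^\gamma_g\xi_i)$ is another orthonormal basis. So its spectral projections lie in the finite-dimensional algebra $(A\rtimes\Gamma_\gamma)'\cap N$. Thus $z$ is bounded, and $K_\gamma\subset N$.

**They form a graded algebra.** For $\xi\in K_\gamma$, $\eta\in K_{\gamma'}$ and $g\in\Gamma_\gamma\cap\Gamma_{\gamma\gamma'}$, we have
$$T^{\gamma\gamma'}_g(\xi\eta)=T^\gamma_g(\xi)\,T^{\gamma'}_{g^\gamma}(\eta),\qquad T^{\gamma^{-1}}_{g^\gamma}(\xi^*)=(T_g^\gamma\xi)^* .$$
Since $\xi\eta$ has degree $\gamma\gamma'$ and $\xi^*$ has degree $\gamma^{-1}$, it follows that
$$K_\gamma K_{\gamma'}\subset K_{\gamma\gamma'},\qquad K_\gamma^*=K_{\gamma^{-1}} .$$
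Also $u_g\in K_g$ for $g\in\Gamma$. So $\mathcal N=\operatorname{span}\bigcup_\gamma AK_\gamma$ is a $*$-algebra containing $A$ and all the $u_g$. Its orthogonal complement in $L^2(N)$ is a finite index $M$-$M$-bimodule with no nonzero elementary vector. By Proposition 3, $\mathcal N$ is dense in $L^2(N)$.

**A minimal corner is a crossed product.** Choose a minimal projection $p$ in the finite-dimensional C\*-algebra $K_e$. It commutes with $A$. Put
$$G=\{\gamma\in\mathcal G: pK_\gamma p\ne0\}.$$
For $v,w\in pK_\gamma p$, both $v^*w$ and $vw^*$ lie in $pK_ep=\mathbb Cp$. So for each $g\in G$, the space $pK_gp$ is spanned by a single unitary $w_g$ of $pNp$. We take $w_e=p$. It follows that $G$ is a group and that
$$w_gw_{g'}=\Omega(g,g')w_{gg'},\qquad aw_g=w_g(a\circ g)$$
for some normalized $\Omega\in Z^2(G,\mathbb T)$. By (5.1), $G$ meets only finitely many cosets of $\Gamma$, so $[G:G\cap\Gamma]<\infty$.

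Lemma 2 gives $\tau(aw_g)=\langle aw_g,p\rangle=\delta_{g,e}\,\tau(a)\tau(p)$. The elements $aw_g$ span $p\mathcal Np$, which is dense in $L^2(pNp)$. Hence $au_g\mapsto aw_g$ extends to an isomorphism
$$A\rtimes_\Omega G\cong pNp .$$

**The pair $(G,\Omega)$ is admissible.** The automorphisms $\operatorname{Ad}u_g$, $g\in\Gamma$, permute the finitely many unitary equivalence classes of minimal projections of $K_e$. If $g$ fixes the class of $p$, choose a unitary $v\in K_e$ with $vu_gpu_g^*v^*=p$. Then $0\ne vu_gp\in pK_gp$, so $g\in G$. Thus $[\Gamma:G\cap\Gamma]<\infty$, and $G$ is commensurate with $\Gamma$.

Finally, the formula
$$\rho(g)x=w_g\,x\,u_g^*\qquad(g\in G\cap\Gamma,\ x\in pK_e)$$
defines an $\Omega$-representation of $G\cap\Gamma$ on the nonzero finite-dimensional Hilbert space $pK_e\subset L^2(N)$. Since $G\cap\Gamma$ has finite index in $G$, inducing $\rho$ gives a finite-dimensional $\Omega$-representation of $G$. So $(G,\Omega)$ is admissible, and $B$ is stably isomorphic to $A\rtimes_\Omega G$. ∎
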